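\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hull}[1]{\widehat{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
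\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[The inverse problem for automorphism groups]{The inverse problem for automorphism groups of zero-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: local algebras, automorphism groups, derivations, Levi subgroups, Christophersen's problem.}

\begin{abstract}
Let $A$ be a finite-dimensional commutative local algebra. Its automorphism group acts on the cotangent space $V$ with unipotent kernel, and we ask which groups and representations arise in this way. Over an algebraically closed field of characteristic zero, we prove that a semisimple subalgebra of $\mathfrak{gl}(V)$ is the Levi factor of some $\Der(A)$ if and only if none of its simple ideals is $\mathfrak{sp}_{2r}$ ($r\geq2$), $\mathfrak g_2$ or $\mathfrak{so}_7$ acting through its irreducible representation of dimension $2r$, $7$ or $8$ plus a trivial one. For reductive groups, connected or not, the obstruction is that the group must be the full stabilizer of its invariants on $V\oplus V^*$. We show that there is no other obstruction if the group contains a positive grading, or if $V$ is not a multiplicity free space. Over an arbitrary field, we realize every affine group scheme of finite type as the quotient of some $\Aut(A)$ by the unipotent kernel. Finally, we settle Christophersen's problem on $\dim\Aut(A)$ for all positively graded algebras.
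\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a finite-dimensional commutative local algebra over an algebraically closed field $\KK$ of characteristic zero, with maximal ideal $\M$ and cotangent space $V=\M/\M^2$. There is an exact sequence of linear algebraic groups
$$1\longrightarrow U_1\longrightarrow\Aut(A)\longrightarrow\Lin(A)\longrightarrow1,\qquad \Lin(A)\subseteq\GL(V),$$
in which $U_1$ is unipotent. We call $\Lin(A)$ the linear part. It carries the Levi subgroup and the component group of $\Aut(A)$. This paper is about the inverse problem: which groups occur as linear parts or as Levi subgroups, and in which representations?

For monomial algebras the question was studied by D\'iaz, Lucchini Arteche and Manzano-Flores \cite{DLM26}, building on \cite{DLMR24}. They show that the Levi subgroups of $\Aut^0(A)$ are then exactly the standard Levi subgroups $\prod\GL_{m_j}$ of $\GL(V)$ \cite[Propositions~2.7 and~2.8]{DLM26}, and that every finite group is a component group \cite[Theorem~3.4]{DLM26}. Their method depends on a torus of rank $\dim V$. For general algebras, the linear part was studied in \cite{GS95}, and criteria for $\Aut^0(A)$ to be solvable are given in \cite{Per14}. Every linear algebraic group is the automorphism group of a non-associative algebra \cite{GP03,Mil20} and of a projective variety \cite{Flo23}; see also \cite{BS24}. Those results do not apply to commutative associative algebras.

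Here we drop the monomial hypothesis and prescribe the representation as well as the group. There is one evident obstruction. Suppose that $H\subseteq\GL(V)$ is reductive and that a larger group $\hull H$ has the same submodules in $\Sym(V)$. Then every ideal stable under $H$ is stable under $\hull H$, so $H$ is never a Levi subgroup. For instance, an ideal stable under $\operatorname{Sp}(V)$ is stable under $\GL(V)$. Our main results say that this is essentially the only obstruction, and they determine it explicitly for semisimple Lie algebras.

The contents of the sections are as follows.

\medskip\noindent\textbf{Stabilizers of linear systems.} In Section~\ref{sec:systems} we construct, for every reductive $H\subseteq\GL(V)$, a single space of forms $M\subseteq\Sym^d(V)$ whose stabilizer is $\GM\cdot\hull H$ (Theorem~\ref{thm:system}). Finitely many submodules always cut out this group, but they cannot simply be put into one ideal, since those of low degree may generate all the others. Instead, we multiply their highest weight vectors, raise the product to a large power, and recover the factors by unique factorization.

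\medskip\noindent\textbf{Levi factors.} Section~\ref{sec:levi} classifies the Levi factors of the Lie algebras $\Der(A)$, together with their action on $V$ (Theorem~\ref{thm:levi}). Every faithful representation of a semisimple Lie algebra occurs, unless some simple ideal acts as one of
$$(\mathfrak{sp}_{2r},\KK^{2r})\ \ (r\geq 2),\qquad(\mathfrak g_2,\KK^7),\qquad(\mathfrak{so}_7,\KK^8),$$
plus a trivial representation; in that case it never occurs. The list comes from the theorem of Onishchik and Demazure on automorphisms of flag varieties \cite{Oni62,Dem77}. Related lists, of linear groups with the same invariants or the same orbits, appear in the work of Solomon \cite{Sol05} and Schwarz \cite{Sch07,Sch09}.

\medskip\noindent\textbf{Reductive groups.} In Section~\ref{sec:reductive} we also control the center and the component group, which requires inhomogeneous ideals. Assume that $H$ contains a one-parameter subgroup with positive weights, or that $V$ is not a multiplicity free space for $\GM\cdot H^0$. Then $H$ is a Levi subgroup of some $\Aut(A)$ if and only if $H=\hull H$, and in that case we can arrange $\Aut(A)=U_1\rtimes H$ (Theorem~\ref{thm:reductive}). This classifies the Levi subgroups of positively graded algebras, and those of all algebras up to trivial summands of $V$. It also realizes every finite subgroup of $\GL(V)$ when $\dim V\geq2$. The assumption cannot be omitted (Proposition~\ref{prop:radial}). Some of the multiplicity free cases that it excludes are left open (Remark~\ref{rmk:open}).

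\medskip\noindent\textbf{Arbitrary groups.} If the representation is not prescribed, there is no obstruction at all. In Section~\ref{sec:arbitrary} we show that, over any field, every affine group scheme $H$ of finite type satisfies $\Aut(A)=U_1\rtimes H$ for some $A$ (Theorem~\ref{thm:arbitrary}).

\medskip\noindent\textbf{Christophersen's problem.} Christophersen asked whether $\dim\Aut(A)\geq\dim A-1$, with equality only for $\KK[t]/(t^\ell)$. D\'iaz and Liendo proved this for monomial algebras \cite{DL26}, and counterexamples to the general statement have recently been announced \cite{Jets26}. In Section~\ref{sec:christophersen} we prove it whenever zero is not a weight of the Levi subgroup on $V$, and in particular for all positively graded algebras (Theorem~\ref{thm:christophersen}).

\section{Preliminaries}\label{sec:prelim}

Except in Section~\ref{sec:arbitrary}, the field $\KK$ is algebraically closed of characteristic zero. We fix a vector space $V$ of dimension $n\geq1$ and put $S=\Sym(V)=\bigoplus_dS_d$ and $\M=\bigoplus_{d>0}S_d$. We write $\GM\subseteq\GL(V)$ for the group of scalars. Reductive groups may be disconnected.

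\subsection{Linear parts and Levi subgroups}
An \emph{algebra on $V$} is a quotient $A=S/I$, where $I\subseteq\M^2$ is an ideal containing a power of $\M$. Every finite-dimensional local algebra with cotangent space $V$ is of this form. The group $\Lin(A)$ acts on the associated graded ring of $A$, so it preserves the ideal $\ini(I)$ of lowest degree forms of $I$. The kernel $U_1$ acts trivially on that ring, so it is unipotent.

We say that $A$ \emph{realizes} $H\subseteq\GL(V)$ if $I$ is $H$-stable and $\Lin(A)=H$. Then $\Aut(A)=U_1\rtimes H$.

By Mostow's theorem \cite{Mos56}, the maximal reductive subgroups of a linear algebraic group are conjugate, they are complements to the unipotent radical, and every reductive subgroup lies in one of them. They are called Levi subgroups. A reductive subgroup of $\Aut(A)$ meets $U_1$ trivially, and we identify it with its image in $\GL(V)$.

\begin{lemma}\label{lem:linearize}
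If $H\subseteq\Aut(A)$ is reductive, then $A$ has a presentation $S/I$ in which $I$ is $H$-stable and $H$ acts through its linear action on $S$.
\end{lemma}

\begin{proof}
Choose an $H$-equivariant section $V\to A$ of the projection from the maximal ideal onto $V$, and extend it to $S$.
\end{proof}

\subsection{The hull of a linear group}

\begin{definition}
The \emph{hull} $\hull H$ of a reductive subgroup $H\subseteq\GL(V)$ is the group of all $g\in\GL(V)$ that preserve every $H$-submodule of $S$, graded or not.
\end{definition}

It is a closed subgroup containing $H$, and $H_1\subseteq H_2$ implies $\hull{H_1}\subseteq\hull{H_2}$.

\begin{lemma}\label{lem:hull}
The group $\hull H$ is reductive, and it is the pointwise stabilizer in $\GL(V)$ of the algebra $\KK[V\oplus V^*]^H$.
\end{lemma}

\begin{proof}
The groups $H$ and $\hull H$ have the same submodules in $V$. So $V$ is a faithful semisimple $\hull H$-module, and $\hull H$ is reductive.

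We have $\KK[V\oplus V^*]^H=\bigoplus_{a,b}\Hom_H(S_b,S_a)$. Hence $g$ fixes this algebra if and only if it commutes with $\End_H(S_{\leq d})$ for all $d$. Each $\End_H(S_{\leq d})$ is a product of matrix algebras, so it is spanned by idempotents. Finally, $g$ commutes with an idempotent if and only if it preserves its image and its kernel, and every submodule of $S_{\leq d}$ is the image of an idempotent.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $H\subseteq\GL(V)$ is a Levi subgroup of $\Aut(A)$, then $H=\hull H$.
\end{proposition}

\begin{proof}
In the presentation of Lemma~\ref{lem:linearize}, the ideal $I$ is stable under $\hull H$. So $\hull H$ is a reductive subgroup of $\Aut(A)$ containing $H$.
\end{proof}

\begin{remark}
Let $\KK=\mathbb C$ and let $H$ be the complexification of a compact group $K\subseteq\operatorname{U}(V)$. Orthogonal complements of submodules are submodules, so $\hull H$ is stable under adjoints and is the complexification of $\hull H\cap\operatorname{U}(V)$. Real polynomial invariants separate $K$-orbits. Thus $H=\hull H$ means that every unitary map preserving each $K$-orbit in $V$ belongs to $K$. Conditions of this kind also arise when compact groups are realized by bounded domains \cite{BD87}.
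\end{remark}

\subsection{Highest vectors and large powers}
Let $H\subseteq\GL(V)$ be reductive. We fix a Borel subgroup $B\subseteq H^0$, with unipotent radical $U$ and normalizer $N$ in $H$. Then $H=H^0N$ and $N\cap H^0=B$.

A \emph{highest vector} is a nonzero $B$-eigenvector. For a highest vector $f\in S$, we denote by $\gen f$ the $H^0$-module that it generates. This module is irreducible, and every $H^0$-submodule of $S$ is a sum of such modules. Products, factors and nonzero homogeneous components of highest vectors are highest vectors. For factors, this holds because an eigenvector of a connected group has only finitely many irreducible factors up to scalars; we will use this remark for other connected groups too.

We call $V$ \emph{multiplicity free} if $S$ is multiplicity free as a $\GM\cdot H^0$-module. Equivalently, any two homogeneous highest vectors of the same weight and degree are proportional.

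\begin{lemma}\label{lem:tensor}
The following hold.
\begin{enumerate}[(i)]
\item If $W$ and $E$ are finite-dimensional $H^0$-modules and $E$ is irreducible, then all multiplicities in $W\otimes E$ are at most $\dim W$.
\item Let $\mathfrak{gl}(V)$ act on $S$ by derivations. There is an integer $c$ such that, for every highest vector $F\in S$ and every $m\geq c$, all highest vectors of $\mathfrak{gl}(V)\cdot\gen{F^m}$ are divisible by $F^{m-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in E$ be a highest vector, of weight $\lambda$. It is standard that a highest vector of $W\otimes E$ has a nonzero component in $W\otimes v$. This gives (i). It also shows that the weight of such a vector is $\lambda+\eta$, for a weight $\eta$ of $W$. So the vector involves only the weights $\lambda+\eta-\eta'$ of $E$, with $\eta'$ a weight of $W$. These weight spaces are obtained from $v$ by applying at most $c-1$ root vectors, where $c$ depends only on $H$ and $W$.

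For (ii), take $W=\mathfrak{gl}(V)$ and $v=F^m$. A highest vector of $W\cdot\gen{F^m}$ lifts to one of $W\otimes\gen{F^m}$. It is therefore a sum of terms, each obtained by applying at most $c$ derivations to $F^m$.
\end{proof}

The next lemma is a form of the Wronskian argument for vanishing sums in function fields \cite{BM86}.

\begin{lemma}\label{lem:powers}
Let $F_1,\dots,F_s$ be nonzero, pairwise non-proportional polynomials of degree at most $e$, and let $Q_1,\dots,Q_s$ be polynomials of degree at most $e'$. If $m>s(e'+se)$ and $\sum Q_iF_i^m=0$, then all $Q_i$ vanish.
\end{lemma}

\begin{proof}
Suppose not. Restricting to a general line, we may assume that there is only one variable. Take a minimal linearly dependent family among the nonzero $u_i=Q_iF_i^m$. After renumbering and rescaling, $u_1+\dots+u_t=0$ with $t\geq2$. Divide $F_1,\dots,F_t$ by their greatest common divisor. They then have no common root, and one of them, say $F_1$, is not constant.

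Any $t-1$ of $u_1,\dots,u_t$ have the same Wronskian $\Delta\neq0$, up to sign. At a point $\rho$, omit an index $j$ with $F_j(\rho)\neq0$. This gives $\operatorname{ord}_\rho\Delta\geq(m-t)\sum_i\operatorname{ord}_\rho F_i$. Summing over $\rho$, and then omitting the index $1$, we get
$$(m-t)\sum_{i=1}^t\deg F_i\ \leq\ \deg\Delta\ \leq\ te'+m\sum_{i=2}^t\deg F_i .$$
Hence $m\leq m\deg F_1\leq te'+t^2e$, a contradiction.
\end{proof}

\section{Stabilizers of linear systems}\label{sec:systems}

Let $H\subseteq\GL(V)$ be reductive. Define
$$C=\{b\in\GL(V)\mid\text{every homogeneous highest vector of $S$ is an eigenvector of $b$}\}.$$
Let $\mathcal K$ be the multiplicative group of quotients $f/f'$ of homogeneous highest vectors of the same weight. The degrees of its elements form a subgroup $d_0\ZZ$, with $d_0\geq0$. Fix $z\in\mathcal K$ of degree $d_0$, and define a character $\kappa$ of $C$ by $bz=\kappa(b)z$.

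An element $b\in C$ acts by a scalar on the space of highest vectors of a given weight and degree, since all of them are eigenvectors. So $b$ fixes the elements of $\mathcal K$ of degree zero, and it multiplies those of degree $jd_0$ by $\kappa(b)^j$. For a scalar $\zeta$ we have $\kappa(\zeta)=\zeta^{d_0}$.

\begin{definition}
A nonempty finite set $\Phi$ of pairwise non-proportional, irreducible, homogeneous highest vectors is \emph{admissible} if $N$ permutes the lines $\KK p$ for $p\in\Phi$, and $C$ is the intersection of the stabilizers of these lines.
\end{definition}

Admissible sets exist, because $\GL(V)$ is noetherian and $N/B$ is finite. They can be chosen to contain the irreducible factors of any finite number of homogeneous highest vectors. Fix one, choose pairwise distinct integers $a_p\geq1$, and put
$$F=\prod_{p\in\Phi}p^{a_p},\qquad e=\deg F .$$
By unique factorization, $C$ is the stabilizer in $\GL(V)$ of the line $\KK F$. Let $F=F_1,\dots,F_s$ span the distinct lines in the $N$-orbit of $\KK F$. The $H$-module generated by $F^m$ is
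$$M=\gen{F_1^m}+\dots+\gen{F_s^m}\subseteq S_d,\qquad d=me .$$
For $m$ large, the $F_i^m$ are linearly independent by Lemma~\ref{lem:powers}. The sum is then direct, and they form a basis of $M^U$.

\begin{theorem}\label{thm:system}
Let $m$ be large and let $G\subseteq\GL(V)$ be the stabilizer of $M$. Then:
\begin{enumerate}[(i)]
\item $G=\GM\cdot\hull H$;
\item every $b\in C\cap G$ with $\kappa(b)=1$ lies in $\hull H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $G$ contains $\GM\cdot\hull H$. We prove the rest in five steps.

\emph{Step 1: $G^0$ preserves $\gen{F^m}$.} The space $\Lie(G)\cdot\gen{F^m}$ is an $H^0$-submodule of $M$. A highest vector in it is a combination $\sum c_iF_i^m$. By Lemma~\ref{lem:tensor}\,(ii), it also equals $QF_1^{m-c}$ with $\deg Q=ce$. Lemma~\ref{lem:powers}, with exponent $m-c$ and $e'=ce$, gives $c_i=0$ for $i\neq1$. Hence $\Lie(G)\cdot\gen{F^m}\subseteq\gen{F^m}$.

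\emph{Step 2: $G^0$ lies in the hull of $\GM\cdot H^0$.} Let $B'\supseteq B$ be a Borel subgroup of $G^0$, with unipotent radical $U'\supseteq U$. It has an eigenvector in $\gen{F^m}$. This is a $B$-eigenvector, hence a multiple of $F^m$. So $B'\subseteq C$, and therefore $S^{U'}=S^U$.

The unipotent radical of $G^0$ lies in $U'$ and is normalized by $H^0$. It thus fixes the $H^0$-module generated by $S^U$, which is $S$. So $G^0$ is reductive. Now let $f$ be a homogeneous highest vector. It is a $B'$-eigenvector, so it generates an irreducible $G^0$-module. The $U$-invariants of this module are its $U'$-invariants, and they form a line. The module is therefore irreducible under $H^0$ and equals $\gen f$. Hence $G^0$ preserves all graded $H^0$-submodules of $S$.

\emph{Step 3: $G^0\subseteq\GM\cdot\hull{H^0}$.} Decompose $R=\KK[V\oplus V^*]^{H^0}$ under the scalars:
$$R=\bigoplus_{j\in\ZZ}R_j,\qquad R_j=\bigoplus_{a-b=j}\Hom_{H^0}(S_b,S_a).$$
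We have $R_j\neq0$ if and only if $j\in d_0\ZZ$. By Step~2 and Lemma~\ref{lem:hull}, $G^0$ fixes $R_0$. Let $\varphi\in R_j$ and $\psi\in R_{-j}$ be nonzero. Their product is $G^0$-invariant, so they are $G^0$-eigenvectors with inverse characters. It follows that $G^0$ acts on each nonzero $R_j$ through a single character $\chi_j$, and that $\chi_{j+j'}=\chi_j\chi_{j'}$. Given $g\in G^0$, choose a scalar $\zeta$ with $\zeta^{d_0}=\chi_{d_0}(g)$. Then $\zeta^{-1}g$ fixes $R$, so it lies in $\hull{H^0}$.

\emph{Step 4: proof of \textup{(ii)}.} Let $D$ be the derived group of $G^0$. By Step~3, we have $[H^0,H^0]\subseteq D\subseteq\hull{H^0}$. So for every highest vector $f$, homogeneous or not, $\gen f$ is the $D$-module generated by $f$.

Let $b\in C\cap G$ with $\kappa(b)=1$. Then $b$ has the same eigenvalue on all homogeneous components of $f$, so $bf\in\KK f$. Since $b$ normalizes $D$, it preserves $\gen f$. Hence $b\in\hull{H^0}\subseteq\hull H$, which is (ii). Every element of $C\cap G$ is a scalar multiple of one with $\kappa=1$, so $C\cap G\subseteq\GM\cdot\hull H$.

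\emph{Step 5: proof of \textup{(i)}.} Let $g\in G$. By Step~3, we may multiply $g$ by an element of $G^0$ and assume that it normalizes $B'$. Then $(gF)^m$ lies in $M^{U'}=M^U$, so it is a combination of the $F_i^m$. By Lemma~\ref{lem:powers}, applied to $s+1$ polynomials of degree $e$, the polynomial $gF$ is proportional to some $F_i$. Thus $gF\in\KK\gamma F$ for some $\gamma\in N$. Then $\gamma^{-1}g\in C\cap G$, and Step~4 applies.
\end{proof}

\begin{corollary}\label{cor:graded}
For $m$ large, the graded algebra $S/\bigl((M)+\M^{d+1}\bigr)$ realizes $\GM\cdot\hull H$.\qed
\end{corollary}

\section{The Levi factors of derivation algebras}\label{sec:levi}

A \emph{Levi factor} of $\Der(A)=\Lie\Aut(A)$ is a maximal semisimple subalgebra. As before, we view it inside $\mathfrak{gl}(V)$.

\begin{definition}
A simple ideal $\h_1$ of a semisimple subalgebra $\h\subseteq\mathfrak{gl}(V)$ is \emph{forbidden} if $V=V_1\oplus V'$, where $\h_1$ acts trivially on $V'$ and $(\h_1,V_1)$ is one of the following:
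\begin{enumerate}[(a)]
\item $\mathfrak{sp}_{2r}$, with $r\geq2$, and its standard representation;
\item $\mathfrak g_2$ and its irreducible representation of dimension $7$;
\item $\mathfrak{so}_7$ and its spin representation, of dimension $8$.
\end{enumerate}
\end{definition}

We need the following classical result.

\begin{theorem}[Onishchik \cite{Oni62}, Demazure {\cite[Th\'eor\`eme~1]{Dem77}}]\label{thm:demazure}
Let $X$ be a flag variety of positive dimension of a simple group with Lie algebra $\h$, and let $\mathfrak a=\Lie\Aut(X)$. Then $\mathfrak a=\h$, except in the following cases:
\begin{enumerate}[(a)]
\item $X=\mathbb P^{2r-1}$, $\h=\mathfrak{sp}_{2r}$ and $\mathfrak a=\mathfrak{sl}_{2r}$, with $r\geq2$;
\item $X$ is the five-dimensional quadric, $\h=\mathfrak g_2$ and $\mathfrak a=\mathfrak{so}_7$;
\item $X$ is a spinor variety, $\h=\mathfrak{so}_{2r-1}$ and $\mathfrak a=\mathfrak{so}_{2r}$, with $r\geq4$.
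\end{enumerate}
\end{theorem}

In these three cases $\mathfrak a/\h$ is a nontrivial irreducible $\h$-module. Moreover, $X$ is the variety of highest weight lines in a fundamental representation $V_\omega$ of $\mathfrak a$, of dimension $2r$, $7$ and $2^{r-1}$ respectively.

\begin{theorem}\label{thm:levi}
For a semisimple subalgebra $\h\subseteq\mathfrak{gl}(V)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\h$ is a Levi factor of $\Der(A)$ for some algebra $A$ on $V$;
\item the same holds with $A=S/I$ and $I$ homogeneous;
\item $\h$ has no forbidden ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H\subseteq\GL(V)$ be the connected subgroup with Lie algebra $\h$, and let $D\supseteq H$ be the derived group of the identity component of $\hull H$. If (i) holds, then $\hull H$ acts on $A$ by Lemma~\ref{lem:linearize}, so $D=H$. If $D=H$, then (ii) holds by Corollary~\ref{cor:graded}. It remains to show that $D\neq H$ if and only if $\h$ has a forbidden ideal.

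Suppose that $\h_1$ is forbidden, and let $H_1\subseteq H$ be the corresponding subgroup. According to the case, let $D_1\supsetneq H_1$ be $\operatorname{SL}_{2r}$, $\operatorname{SO}_7$ or $\operatorname{SO}_8$, acting on $V_1$. The irreducible constituents of $S$ under $D_1$ are the symmetric powers of $V_1$ in the first case, and the spaces of harmonic polynomials in the other two. They are spaces of sections of line bundles on a projective space or a quadric, on which $H_1$ acts transitively. By the Borel--Weil theorem they stay irreducible under $H_1$. They also stay pairwise non-isomorphic, since their dimensions differ. So $D_1$ and $H_1$ have the same submodules in $S$, and $D_1\subseteq\hull{H_1}\subseteq\hull H$. As $\h_1$ is not an ideal of $\Lie(D_1)$, we get $D\neq H$.

Conversely, suppose that $D\neq H$. Choose a Borel subgroup of $D$ containing $B$. It has an eigenvector in each $\gen f$, necessarily a multiple of $f$. Hence $P=D\cap C$ is parabolic in $D$. With $F$ as in Section~\ref{sec:systems}, consider the closed orbits
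$$Y=H\cdot[F]\ \subseteq\ X=D\cdot[F]\cong D/P$$
in the projective space of lines of $\gen F$.

We claim that $Y=X$. For $m\geq1$, the $m$-th powers of the points of $X$ span an irreducible $D$-submodule of $\Sym^m\gen F$. Multiplication in $S$ maps it isomorphically onto $\gen{F^m}$, so it is irreducible under $H$. It is therefore already spanned by the $m$-th powers of the points of $Y$. Thus the same forms vanish on $X$ and on $Y$, which proves the claim.

A connected normal subgroup of $D$ contained in $P$ is semisimple, so it fixes all highest vectors. Being normal, it then fixes $S$, and so it is trivial. Hence $D$ acts on $X$ with finite kernel. Write $\h=\bigoplus\h_i$ as a sum of simple ideals, and write $X=\prod X_i$ accordingly. Then
$$\bigoplus\h_i\ \subsetneq\ \Lie(D)\ \subseteq\ \bigoplus\mathfrak a_i,\qquad\mathfrak a_i=\Lie\Aut(X_i).$$
The nonzero quotients $\mathfrak a_i/\h_i$ are pairwise non-isomorphic irreducible $\h$-modules. So $\Lie(D)$ contains as an ideal some $\mathfrak a=\mathfrak a_i\neq\h_i$ from Theorem~\ref{thm:demazure}. Let $\omega$ be the fundamental weight attached to $X_i$. Every homogeneous highest vector is a $P$-eigenvector, so
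\begin{equation}\label{eq:multiples}
\text{all highest weights of $\mathfrak a$ in $S$ are multiples of $\omega$.}
\end{equation}

Let $\alpha$ be the simple root corresponding to $\omega$, and let $y\in\mathfrak a$ be a root vector for $-\alpha$. Since $\mathfrak a$ is simple of rank at least two, $\alpha$ is not proportional to $\omega$. Suppose that $v,v'\in V$ are highest weight vectors of two different irreducible $\mathfrak a$-summands, with weights $k\omega$ and $l\omega$, where $k,l\geq1$. Then
$$l\,(yv)\,v'-k\,v\,(yv')\in S_2$$
is a highest weight vector of weight $(k+l)\omega-\alpha$, contradicting \eqref{eq:multiples}. So $V$ has only one nontrivial summand, of highest weight $k\omega$. If $k\geq2$, then
$$(k-1)(yv)^2-k\,v\,(y^2v)\in S_2$$
is a highest weight vector of weight $2k\omega-2\alpha$, again contradicting \eqref{eq:multiples}. So $V$ is the sum of $V_\omega$ and a trivial $\mathfrak a$-module.

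Finally, for $r\geq5$, the symmetric square of a half-spin representation of $\mathfrak{so}_{2r}$ contains $\bigwedge^{r-4}\KK^{2r}$ \cite[Table~5]{OV90}, whose highest weight is not a multiple of $\omega$. Thus $r=4$ in case~(c), and $\h_i$ is forbidden in all three cases.
\end{proof}

\begin{example}
Let $H\subseteq\GL(V)$ be a connected irreducible subgroup containing the scalars. Then $H=\Lin(A)^0$ for some graded algebra $A$ on $V$, unless the derived group of $H$ is $\operatorname{Sp}(V)$ with $n\geq4$, or $\operatorname{G}_2$ with $n=7$, or $\operatorname{Spin}_7$ with $n=8$. The forbidden Lie algebras themselves occur on two copies of the same representations.
\end{example}

\section{The realization of reductive groups}\label{sec:reductive}

A \emph{positive grading} in $H$ is a one-parameter subgroup of $H$ all of whose weights on $V$ are positive.

\begin{theorem}\label{thm:reductive}
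Let $H\subseteq\GL(V)$ be reductive. Assume that $H$ contains a positive grading or that $V$ is not multiplicity free. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is a Levi subgroup of $\Aut(A)$ for some algebra $A$ on $V$;
\item some algebra on $V$ realizes $H$;
\item $H=\hull H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:necessary}. Assume (iii). If $\GM\subseteq H$, then Corollary~\ref{cor:graded} gives (ii). So assume that $\GM\not\subseteq H$. We use the notation of Section~\ref{sec:systems}, where now $G=\GM\cdot H$. By Theorem~\ref{thm:system}\,(ii), the character $\kappa$ is nontrivial on $\GM$, so $d_0>0$.

Put $N_0=N\cap C$. Since $\kappa$ is trivial on $B$, the group $\kappa(N_0)$ has finite order $\varepsilon$. Set
$$u=z^\varepsilon,\qquad\delta=\deg u=\varepsilon d_0 .$$
The rational function $u$ is $N_0$-invariant. We claim that
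\begin{equation}\label{eq:roots}
\text{every scalar $\zeta$ with $\zeta^\delta=1$ lies in $H$.}
\end{equation}
Indeed, there is $\gamma\in N_0$ with $\kappa(\gamma)=\zeta^{d_0}$, and Theorem~\ref{thm:system}\,(ii) applies to $\zeta\gamma^{-1}$.

It now suffices to find an $H$-stable ideal $I\subseteq\M^d$, containing a power of $\M$, with two properties: $\ini(I)_d=M$, and every scalar $\zeta\in\Lin(S/I)$ satisfies $\zeta^\delta=1$. The first property gives $H\subseteq\Lin(S/I)\subseteq\GM\cdot H$. The second, together with \eqref{eq:roots}, then gives $\Lin(S/I)=H$.

The $H$-module $M$ is induced from the $H^0N_0$-module $\gen{F^m}$. So if $N_0$ acts on $f\in S$ through the same character as on $F^m$, there is a unique $H$-equivariant map $M\to S$ sending $F^m$ to $f$.

\medskip\noindent\emph{Case 1: $V$ is not multiplicity free.} There is a nonconstant $w\in\mathcal K$ of degree zero. Choose $\Phi$ containing the irreducible factors of the denominators of $u$ and $w$. For any given $J$ and for $m$ large, the functions $uw^jF^m$ with $0\leq j\leq J$ are linearly independent polynomials. They have degree $d+\delta$ and the same $N_0$-character as $F^m$. Hence $\dim\Hom_H(M,S_{d+\delta})$ tends to infinity with $m$.

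Consider the $H$-submodule
$$\mathcal T=\Hom(M,S_\delta M)+\{\xi|_M\ :\ \xi\in\Der(S)\text{ homogeneous of degree }\delta\}$$
of $\Hom(M,S_{d+\delta})$. The module $M$ has $s$ irreducible summands under $H^0$, and $S_\delta M$ is a quotient of $S_\delta\otimes M$. So Lemma~\ref{lem:tensor}\,(i) gives
$$\dim\mathcal T^H\leq s^2\dim S_\delta+n\dim S_{\delta+1},$$
a bound independent of $m$. For $m$ large we can thus choose an $H$-equivariant map $\theta\colon M\to S_{d+\delta}$ outside $\mathcal T$. Put
$$I=\{f+\theta(f)\ :\ f\in M\}+\M M+\M^{d+\delta+1}.$$
This is an $H$-stable ideal with $\ini(I)_d=M$.

Let $\zeta\in\Lin(S/I)$ be a scalar. We work in $S/\M^{d+\delta+1}$. An automorphism of $S/I$ with linear part $\zeta$ lifts to an automorphism $\varphi$ of this ring that preserves $I$. Write
$$\varphi=\exp(\xi)\circ\zeta,\qquad\xi=\xi_1+\xi_2+\cdots,$$
where $\xi_j$ is a derivation of degree $j$. The ideal $I+\M^{d+\delta}=(M)+\M^{d+\delta}$ is homogeneous and $\varphi$-stable. It is therefore stable under $\exp(\xi)$, hence under $\xi$ and each $\xi_j$. For $j<\delta$ this gives $\xi_jM\subseteq S_jM$, so $\xi_j$ preserves the ideal $(M)$. Expanding the exponential, we obtain for all $f\in M$
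$$\zeta^{-d}\varphi\bigl(f+\theta(f)\bigr)-\bigl(f+\theta(f)\bigr)\ \equiv\ \xi_\delta(f)+(\zeta^\delta-1)\,\theta(f)\pmod{\M M}.$$
The left-hand side lies in $I$. So the right-hand side lies in $I\cap S_{d+\delta}=S_\delta M$. Thus $(\zeta^\delta-1)\theta\in\mathcal T$, and $\zeta^\delta=1$.

\medskip\noindent\emph{Case 2: $V$ is multiplicity free and $H$ contains a positive grading.} Let $T\subseteq H$ be a maximal torus containing the grading. The product of its conjugates under $N_H(T)/T$ is a positive grading $\lambda$ that is central in $H$. Choose $\Phi$ containing the irreducible factors of the numerator and the denominator of $u$. For $m$ large,
$$F'=F^m(1-u)$$
is a polynomial. Let $M'$ be the $H$-module that it generates. It is the graph of an equivariant map $M\to S_{d+\delta}$, and $\lambda$ acts on it with a single weight $q\geq d$. Put $I=(M')+\M^{q+1}$ and $A=S/I$. Then $\ini(I)_d=M$, and the part of $I$ of $\lambda$-weight $q$ is $M'$.

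The group $\Lin(A)$ lies between $H$ and $\GM\cdot H$, so it is reductive. A Levi subgroup of $\Aut(A)$ containing $H$ thus maps isomorphically onto $\Lin(A)$. Hence a scalar $\zeta\in\Lin(A)$ is the linear part of an automorphism that commutes with $H$. Lift it to an $H$-equivariant endomorphism $\varphi$ of $S$ with $\varphi(I)\subseteq I$. This lift is injective, since its linear part is invertible. It preserves the weight spaces of $\lambda$, which are finite-dimensional. So $\varphi$ is an automorphism of $S$, and $\varphi(M')=M'$.

The $H^0$-module $M'\cong M\subseteq S_d$ is multiplicity free, so $\varphi(F')\in\KK F'$. Each $p\in\Phi$ occurs in $F'$ with multiplicity $ma_p$ plus a constant, and the other irreducible factors have multiplicities independent of $m$. For $m$ large, unique factorization therefore gives $\varphi(p)\in\KK p$ for all $p\in\Phi$. Comparing lowest degree terms, we find $\varphi(p)=\zeta^{\deg p}p$. Hence
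$$\varphi(F')=\zeta^dF^m(1-\zeta^\delta u),$$
and so $\zeta^\delta=1$.
\end{proof}

\begin{corollary}\label{cor:reductive}
Let $H\subseteq\GL(V)$ be reductive.
\begin{enumerate}[(i)]
\item $H$ is a Levi subgroup of $\Aut(A)$ for a positively graded algebra $A$ on $V$ if and only if $H=\hull H$ and $H$ contains a positive grading.
\item Let $r\geq2$ and let $H$ act trivially on $\KK^r$. Then $H$ is a Levi subgroup of $\Aut(A)$ for an algebra $A$ on $V\oplus\KK^r$ if and only if $H=\hull H$.
\item If $H$ is finite and $n\geq2$, then some algebra on $V$ realizes $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
A positive grading of $A$ is a one-parameter subgroup of $\Aut(A)$, and it is conjugate into any Levi subgroup. Together with Proposition~\ref{prop:necessary} and Theorem~\ref{thm:reductive}, this gives (i).

In (ii) and (iii) the representation is not multiplicity free. By Lemma~\ref{lem:hull}, adding a trivial summand does not change the hull, which gives (ii). If $H$ is finite, its invariants separate its orbits. So for $g\in\hull H$ we have $V=\bigcup_{h\in H}\ker(g-h)$, whence $g\in H$. This gives (iii).
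\end{proof}

Outside the assumption of Theorem~\ref{thm:reductive} there is a second obstruction.

\begin{proposition}\label{prop:radial}
Suppose that $V$ is multiplicity free and that $z$ is a nonconstant polynomial. Then $H$ is not a Levi subgroup of $\Aut(A)$ for any algebra $A$ on $V$.
\end{proposition}

\begin{proof}
Let $I$ be an $H$-stable ideal containing a power of $\M$. The highest vectors of a given weight, together with $0$, form a module $\KK[z]f$ with $f$ homogeneous. Its intersection with $I$ is a $\KK[z]$-submodule containing $z^jf$ for $j$ large, so it is generated by some $z^jf$. Hence $I$ is homogeneous and $\GM\cdot H$ acts on $S/I$. This group is larger than $H$, because $z$ is fixed by $B$ but not by $\GM$. We conclude by Lemma~\ref{lem:linearize}.
\end{proof}

\begin{example}
For $n\geq3$, the hull of $\operatorname{SO}(V)$ is $\operatorname{O}(V)$, and $z$ is the quadratic form. So $\operatorname{O}(V)$ equals its hull but does not occur on $V$. It does occur on $V\oplus\KK$, which is not multiplicity free.
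\end{example}

\begin{remark}\label{rmk:open}
Suppose that $V$ is multiplicity free, that $H=\hull H$, and that $H$ contains no positive grading. If $H^0$ is a torus, then it has dimension $n-1$ and $z$ is a Laurent monomial of positive degree. Exponents of both signs would give a positive grading in $H^0$. So $z$ is a polynomial and $H$ does not occur. The classification of Levi subgroups is therefore complete for algebras with $\Aut^0(A)$ solvable.

For other groups $z$ need not be a polynomial, and in that case we do not decide whether $H$ occurs. These are the only open cases. They lie in the classification of multiplicity free spaces \cite{Kac80,BR96,Lea98}, and $\GM\cdot H$ does occur for each of them.
\end{remark}

\section{Arbitrary groups over arbitrary fields}\label{sec:arbitrary}

In this section $\KK$ is any field, and $\Aut(A)$ denotes the automorphism group scheme. In positive characteristic this group scheme need not preserve the maximal ideal, so that property is part of the statement.

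\begin{theorem}\label{thm:arbitrary}
Let $H$ be an affine group scheme of finite type over $\KK$. There is a finite-dimensional commutative local $\KK$-algebra $A$, with residue field $\KK$, such that $\Aut(A)$ preserves the maximal ideal and
$$\Aut(A)\cong U_1\rtimes H,$$
where the unipotent group scheme $U_1$ is the kernel of the action on the cotangent space.
\end{theorem}

\begin{proof}
Embed $H$ in $\GL(W)$, with $r=\dim W\geq1$, and put $E=W^{\oplus r}$. Then $\Sym(E)$ is the coordinate ring of $\End(W)$, on which $\GL(W)$ acts by translations. We first recall Chevalley's construction of subspaces $D_1,\dots,D_t\subseteq\Sym^{\leq e}(E)$ whose common scheme-theoretic stabilizer in $\GL(E)$ is $H$. Take the $r$ summands of $E$ and the diagonal copy of $W$; these cut out $\GL(W)$. Add the space of polynomials of degree at most $e$ that vanish on $H$, where $e\geq1$ is so large that they generate the ideal of $H$ in $\KK[\GL(W)]$.

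Let $V=\KK x\oplus\KK y\oplus E$, with $H$ fixing $x$ and $y$, and let $S=\Sym(V)$. Let $\widetilde D_i\subseteq S_e$ be the homogenization of $D_i$ with respect to $x$, and put $n_i=i(e+1)$. Choose distinct integers $\alpha>n_t+e$ and $\beta\geq3$ that are nonzero in $\KK$. Put $\nu=\alpha+\beta$ and $d=\nu+2$, and define
$$P=x^\alpha y^\beta+x^\nu(x+y),\qquad M_i=x^{n_i}y^{d-e-n_i}\widetilde D_i\subseteq S_d,\qquad I=(P)+\sum_iM_i+\M^{d+1}.$$
The ideal $I$ is $H$-stable, so $H$ acts on $A=S/I$. Let $R$ be a $\KK$-algebra and let $\varphi$ be an automorphism of $A_R=A\otimes R$. We must show that $\varphi$ preserves $\M A_R$ and that its linear part lies in $H(R)$.

\emph{Step 1: constant terms.} For $v\in V$, let $v_0\in R$ be the constant term of $\varphi(v)$. Let $\mathfrak n\subseteq S_R$ be the ideal generated by the elements $v-v_0$. Then $\varphi$ induces an isomorphism $A_R/\mathfrak n^\nu A_R\cong A_R/\M^\nu A_R=S_R/\M^\nu S_R$. This module is free of the same rank as $S_R/\mathfrak n^\nu$, so $I\subseteq\mathfrak n^\nu$. Thus $P(x+x_0,y+y_0)$ has no terms of degree less than $\nu$. Its coefficients of $x^{\alpha-1}y^\beta$ and $x^\alpha y^{\beta-1}$ are $\alpha x_0$ and $\beta y_0$. Hence $x_0=y_0=0$.

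For $v\in E$ it follows that $0=\varphi(vy^d)=v_0\,\varphi(y^d)$. Since $I\subseteq(x)+\M^{d+1}$, we have $y^d\neq0$ in $A$. So $\varphi(y^d)$ belongs to an $R$-basis of $A_R$, and $v_0=0$. Therefore $\varphi$ preserves $\M A_R$. Its linear part $g\in\GL(V)(R)$ preserves $\ini(I)\otimes R$.

\emph{Step 2: $g$ fixes $x$ and $y$.} The element $g$ stabilizes the line $\ini(I)_\nu=\KK x^\alpha y^\beta$. The stabilizer of this line contains the smooth group that stabilizes both $\KK x$ and $\KK y$. The two group schemes have the same geometric points, as $\alpha\neq\beta$. They have the same Lie algebra, as $\alpha y\,\xi(x)+\beta x\,\xi(y)\in\KK xy$ forces $\xi(x)\in\KK x$ and $\xi(y)\in\KK y$. So they are equal, and $g(x)=\lambda x$ and $g(y)=\mu y$ with $\lambda,\mu\in R^\times$.

Lift $\varphi$ to $S_R/\M^{\nu+2}S_R$, where the image of $I$ is $(P)$. Then $\varphi(P)=(\lambda^\alpha\mu^\beta+l)P$ for some linear form $l$. In this ring $\varphi(x)^\alpha\varphi(y)^\beta$ is divisible by $y^{\beta-1}$. Reducing modulo $y^2$, we obtain
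$$\lambda^\nu x^\nu(\lambda x+\mu y)=\lambda^\alpha\mu^\beta x^\nu(x+y).$$
Hence $\lambda=\mu$ and $\lambda^{\nu+1}=\lambda^\nu$, so $\lambda=\mu=1$.

\emph{Step 3: $g\in H(R)$.} We have $\ini(I)_d=x^\alpha y^\beta S_2+\sum_iM_i$. By Step~2, the exponents of $x$ that occur in $g(M_i)$ lie in the interval $[n_i,n_i+e]$, as do those in $M_i$. These intervals are disjoint and lie below $\alpha$. Hence $g$ preserves each $M_i\otimes R$, and so each $\widetilde D_i\otimes R$. The summands of $E$ are among the $D_i$, so $g$ preserves $E\otimes R$. It therefore preserves each $D_i\otimes R$, which means that $g\in H(R)$.
\end{proof}

\begin{example}
Let $H$ be a torus over $\mathbb Q$ with a nontrivial torsor that is trivial over every completion, such as the norm one torus of $\mathbb Q(\sqrt{13},\sqrt{17})$. Since $H$ is a retract of $\Aut(A)$, the torsor stays nontrivial in $H^1(\mathbb Q,\Aut(A))$. Twisting $A$ by it gives a local algebra that is isomorphic to $A$ over every completion of $\mathbb Q$, but not over $\mathbb Q$.
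\end{example}

\section{An application of gradings: Christophersen's problem}\label{sec:christophersen}

We return to an algebraically closed field of characteristic zero. The previous results say nothing about the size of $U_1$. We now show that the weights of the Levi subgroup can force the whole group to be large. In a positively graded algebra, the multiples of the Euler derivation form a space of dimension $\dim A-\dim\operatorname{Soc}(A)$. This falls short of $\dim A-1$ unless $A$ is Gorenstein. A presentation of the canonical module supplies the missing derivations.

\begin{theorem}\label{thm:christophersen}
Let $A$ be an algebra on $V$ of dimension $\ell$. Assume that zero is not a weight on $V$ of a maximal torus of $\Aut(A)$, as is the case when $A$ is positively graded. Then
$$\dim\Aut(A)\geq\ell-1,$$
with equality if and only if $A\cong\KK[t]/(t^\ell)$.
\end{theorem}

\begin{proof}
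If $n=1$, then $A\cong\KK[t]/(t^\ell)$ and $\dim\Der(A)=\ell-1$. Assume $n\geq2$; we show that $\dim\Der(A)\geq\ell$. In this proof $\M$ denotes the maximal ideal of $A$.

By Lemma~\ref{lem:linearize}, we may write $A=\KK[x_1,\dots,x_n]/I$ with $I$ homogeneous for some nonzero integer weights $w_1,\dots,w_n$. We may also assume that $w_1+w_2\neq0$. For $n\geq3$ this is a matter of renumbering. For $n=2$ and $w_1=-w_2$, each weight space of $\KK[x_1,x_2]$ is generated over $\KK[x_1x_2]$ by one monomial. Since $I$ contains a power of $x_1x_2$, it is then a monomial ideal, and we can use the weights $(1,1)$.

Let $\Omega$ be the module of K\"ahler differentials of $A$. The Euler derivation gives a surjection $\iota\colon\Omega\to\M$ with $\iota(dx_i)=w_ix_i$. Its kernel contains
$$\eta=w_1x_1\,dx_2-w_2x_2\,dx_1 .$$
Since $I$ has no linear terms, the exterior derivative at the origin defines a linear map $\Omega\to\bigwedge^2V$. It sends $\eta$ to $(w_1+w_2)\,x_1\wedge x_2\neq0$. So $\iota$ is not injective, and $\dim\Omega\geq\ell$.

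Let $\omega=\Hom_\KK(A,\KK)$. The space $\Der(A)=\Hom_A(\Omega,A)$ is the $\KK$-dual of $\Omega\otimes_A\omega$. Take a minimal presentation
$$A^{\beta_1}\longrightarrow A^{\beta_0}\longrightarrow\omega\longrightarrow0 .$$
If $\beta_1<\beta_0$, tensoring it with $\Omega$ gives
$$\dim(\Omega\otimes_A\omega)\geq(\beta_0-\beta_1)\dim\Omega\geq\ell .$$
If $\beta_1\geq\beta_0$, we use the exact sequence
$$0\longrightarrow\operatorname{Tor}_1^A(\KK,\omega)\longrightarrow\M\otimes_A\omega\longrightarrow\omega\longrightarrow\omega/\M\omega\longrightarrow0 .$$
Together with the surjectivity of $\iota$, it gives
$$\dim(\Omega\otimes_A\omega)\geq\dim(\M\otimes_A\omega)=\ell-\beta_0+\beta_1\geq\ell .$$
In both cases $\dim\Der(A)\geq\ell$.
\end{proof}

\end{document}
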